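\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{nonexample}{Non-Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\title{The Least Inradius of a Riemannian Manifold with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how thin a compact manifold with boundary can be made by a metric whose sectional curvature and second fundamental form are at most $1$ in absolute value. For every connected manifold other than the $2$-disc, the infimum of the inradius equals $\frac12\log\frac{2k}{k+1}$, where $k+1$ is the least branching number of a simple spine. In particular it is less than $\frac12\log 2$, whatever the dimension or topology.

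As a consequence, the best value of every constant in the Alexander--Bishop theorem on thin manifolds is found. The threshold for triple branching, which they placed between $.108$ and $.203$, is $\frac12\log\frac32$.
\end{abstract}

\tableofcontents

\section{Introduction}

A Riemannian manifold with boundary is thin if all of its points are near the boundary, on the scale set by the curvature. Call a metric \emph{admissible} if its sectional curvature and the second fundamental form of its boundary satisfy $|K|\le1$ and $|II|\le1$. For a compact manifold $M$, put
\[
\iota(M)=\inf\{\inrad(M,g): g\text{ admissible}\},\qquad \inrad(M,g)=\sup_{x\in M}\dist(x,\partial M).
\]
The purpose of this paper is to express $\iota(M)$ in topological terms.

The subject began with Euclidean domains whose boundaries have principal curvatures in $[-1,1]$. Lagunov \cite{L} showed that such a domain, if its boundary is connected, has inradius at least $2/\sqrt3-1$. Lagunov and Fet \cite{LF} found the sharp bound $\sqrt{3/2}-1$ for domains in $\R^3$ bounded by a sphere.

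The intrinsic problem was raised by Gromov \cite{G}, who stated that a sufficiently thin manifold is an interval bundle. Alexander and Bishop \cite{AB1} proved this with a constant independent of dimension. They also produced universal constants $a_2<a_3<\cdots$ which limit the branching of the cut locus of the boundary, and studied the topological consequences in \cite{AB2,AB3}. Martelli \cite{Mar} related these constants to the complexity of manifolds. Yamaguchi and Zhang \cite{YZ} described collapse of the inradius without an upper bound on $K$.

The best constants were left undetermined: \cite{AB3} records only that the best $a_3$ lies between $.108$ and $.203$. It will be shown here that the best $a_k$ is
\begin{equation}\label{eq:rho}
\rho_k=\frac12\log\frac{2k}{k+1}.
\end{equation}
Moreover, apart from the $2$-disc, the values of $\iota$ on $n$-manifolds are exactly $\rho_1=0,\rho_2,\dots,\rho_n$. Numerically $\rho_2\approx.1438$, $\rho_3\approx.2027$, and $\rho_k\to\frac12\log2\approx.3466$.

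\medskip\noindent\textbf{Methods}\smallskip

The number $\rho_k$ is the distance from the center of $k+1$ mutually tangent horoballs in hyperbolic $k$-space to each of them. The lower bound for $\iota$ is a comparison with this configuration.

The main difficulty is the upper bound. A nearly optimal metric must imitate the horoball configuration wherever its cut locus branches most, and these hyperbolic regions must be assembled on an arbitrary manifold without loss in the curvature bounds. This is done by realizing $M$ as a spacelike hypersurface in a nearly flat Lorentzian manifold, cut off by nearly null hypersurfaces. A single bound on the second fundamental form of the spacelike hypersurface then controls both $K$ and $II$, and this bound survives smoothing.

\medskip\noindent\textbf{Assumptions}\smallskip

The constants (\ref{eq:rho}) come from the lower bounds $K\ge-1$ and $II\ge-1$. The upper bounds serve only to keep focal points away from the cut locus. They may be replaced by $K\le\epsilon$ and $II\le\epsilon$, for any $\epsilon\in(0,1]$, without changing the formula for $\iota$.

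\medskip\noindent\textbf{Notations and Conventions}\smallskip

$M$ is a smooth connected manifold of dimension $n\ge2$ with nonempty boundary. It is compact unless it is said to be complete.

$II(X,X)=\langle\nabla_X\nu,X\rangle$, where $\nu$ is the outward unit normal. Thus the complement of a horoball in hyperbolic space has $II=-1$.

$d$ is the distance to $\partial M$. A \emph{segment} of $x$ is a shortest path from $\partial M$ to $x$, and the \emph{degree} of $x$ is the number of its segments.

$N^\circ$, for a closed connected manifold $N$, is the complement of the interior of a smooth closed ball.

\section{Simple Spines and the Least Inradius}

\subsection{Statement of Theorems}

The result to be sharpened is the following.

\begin{theorem}[\cite{AB1}]\label{thm:AB}
There are constants $0<a_2<a_3<\cdots$, independent of dimension, such that in a complete admissible manifold of inradius less than $a_k$ every point has degree at most $k$. One may take $a_2\approx.075$ and $a_3\approx.108$.
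\end{theorem}

The topological invariant that is needed comes from the smooth version of Matveev's simple spines \cite{Mat}.

\begin{definition}
A compact set $S\subset\operatorname{int}M$ is \emph{simple} if near each $x\in S$ there are smooth functions $f_0,\dots,f_j$, $j\ge1$, such that
\begin{itemize}
\item[(a)] $f_0(x)=\dots=f_j(x)$, and $d(f_1-f_0),\dots,d(f_j-f_0)$ are independent at $x$;
\item[(b)] near $x$, $S$ is the set where $\max_if_i$ is attained at least twice.
\end{itemize}
The $f_i$ are called \emph{sheets}, and $j$ is the \emph{depth} of $x$. The depth of $S$ is the greatest depth of its points; it is at most $n$.

The \emph{exterior} of $S$ is obtained by cutting $M$ along $S$ and rounding corners (see \S\ref{ss:ext}). If the exterior is a collar $\partial M\times[0,1]$ of $\partial M=\partial M\times\{0\}$, then $S$ is a \emph{simple spine}. Let $s(M)$ be the least depth of a simple spine of $M$.
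\end{definition}

Near a point of depth $j$ the complement of $S$ has $j+1$ components. Thus $s(M)=1$ exactly when $M$ is an interval bundle over a closed manifold.

The principal result is the following.

\begin{theorem}\label{thm:main}
If $M$ is not the $2$-disc, then $s(M)\le n$ and
\[
\iota(M)=\frac12\log\frac{2s(M)}{s(M)+1}.
\]
\end{theorem}

The two inequalities are contained in the next two theorems.

\begin{theorem}\label{thm:angle}
Let $M$ be complete and admissible.
\begin{itemize}
\item[(i)] If $d(x)<\pi/4$, the angle $\theta$ between two distinct segments of $x$ satisfies $\sin(\theta/2)\ge e^{-d(x)}$.
\item[(ii)] If $x$ has degree at least $k+1$, then $d(x)\ge\rho_k$.
\item[(iii)] If $M$ is compact and $\inrad M<\frac12\log2$, then the cut locus of $\partial M$ is a simple spine, and its points of depth $j$ are the points of degree $j+1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:metric}
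Suppose $M$ has a simple spine of depth $k$. Then for every $\epsilon>0$ there is a smooth metric on $M$ with
\[
-1\le K\le\epsilon,\qquad-1\le II\le\epsilon,\qquad\inrad M<\rho_k+\epsilon.
\]
\end{theorem}

The last theorem supplies spines, and allows $s(M)$ to be evaluated in many cases.

\begin{theorem}\label{thm:top}\
\begin{itemize}
\item[(i)] Let $n\ge3$. If $M$ contains a simple set of depth $k$ whose exterior is the disjoint union of a collar of $\partial M$ and finitely many balls, then $s(M)\le\max\{k,3\}$.
\item[(ii)] Every $M$ other than the $2$-disc has a simple spine.
\item[(iii)] If some product of $k$ classes in $H^*(M,\partial M;\Q)$ is nonzero, then $s(M)\ge k$.
\item[(iv)] If $\partial M$ is connected, $H_1(\partial M;\Z_2)=0$ and $H_1(M;\Z)=0$, then $s(M)\ge3$.
\item[(v)] If $N^n$ is closed and aspherical, then $s(N^\circ)=n$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:best}
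For every $k\ge2$, Theorem~\ref{thm:AB} holds with $a_k=\rho_k$. It fails for every larger constant, in each dimension $n\ge k$.
\end{corollary}

\subsubsection{Examples}

\begin{example}\label{ex:all}
Let $2\le k\le n$, and let $M=(T^k)^\circ\times T^{n-k}$. The product of a simple spine of $(T^k)^\circ$ with $T^{n-k}$ has depth at most $k$, and Theorem~\ref{thm:top}(iii) gives $s(M)\ge k$. Hence $\iota(M)=\rho_k$. Together with the interval bundles, these manifolds realize all of $\rho_1,\dots,\rho_n$ in dimension $n$.
\end{example}

\begin{example}
For every $n\ge3$, $\iota(D^n)=\frac12\log\frac32$. Apply Theorem~\ref{thm:top}(i) to a concentric sphere, and use (iv).
\end{example}

\begin{example}
For $m\ge2$, $\iota((\mathbb{C}P^m)^\circ)=\rho_{\max\{m,3\}}$. Indeed, the set where $\max|z_i|$ is attained at least twice is simple of depth $m$ and divides $\mathbb{C}P^m$ into polydiscs. Remove the ball from one of them, and use Theorem~\ref{thm:top}(i), (iii) and (iv).
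\end{example}

\begin{example}
If $N^n$ is closed and aspherical, then $\iota(N^\circ)=\frac12\log\frac{2n}{n+1}$. So the bound $\frac12\log2$ cannot be lowered independently of dimension.
\end{example}

\begin{nonexample}
A simple subset of a surface consists of circles and trivalent graphs, and so has nonpositive Euler characteristic. Therefore $D^2$ has no simple spine, and $\iota(D^2)\ge\frac12\log2$ by Theorem~\ref{thm:angle}(iii).
\end{nonexample}

\subsection{Outline of the Proofs of Theorems}

Theorem~\ref{thm:angle} is proved by descending along the cut locus, following the two segments that make the smallest angle. The quantity $e^d\sin(\theta/2)$ does not increase in this process. If it were less than $1$, the descent could be continued to the boundary. Controlling the degree by an angle estimate is the approach of \cite{L,LF,AB1}; the point here is the exact constant.

Theorem~\ref{thm:metric} uses a model hypersurface in Minkowski space, constructed in Appendix~\ref{s:model}. For $k=2$ the model is an ideal hyperbolic triangle with flat half-planes attached to its sides, from which three disjoint regions, horoball sectors within the triangle, are removed. Convex spacelike hypersurfaces made of hyperbolic and flat pieces are familiar from the work of Mess \cite{Me} and Bonsante \cite{B} on flat spacetimes. The model is given by one symmetric formula in the sheets, and a sheet that is far from maximal drops out of the formula. This allows all the strata of a spine to be treated at once.

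Much of Theorem~\ref{thm:top} has precedents. The piecewise linear form of (ii) is due to Casler \cite{C} and Matveev \cite{Mat}, and the tunnels used for (i) are of the kind found in Bing's house. Part (iv) is an obstruction of the type used in \cite{LF,AB3}, and (v) corresponds to Martelli's theorem \cite{Mar} that closed aspherical manifolds have positive complexity. Proofs are included because the smooth statements are needed.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:best}, given the other theorems]
By Theorem~\ref{thm:top}(ii), $s=s(M)\le n$. Theorem~\ref{thm:metric} gives $\iota(M)\le\rho_s$. An admissible metric of inradius less than $\rho_s$ would, by Theorem~\ref{thm:angle}(ii) and (iii), have as its cut locus a simple spine of depth less than $s$. So $\iota(M)=\rho_s$.

The first statement of the corollary is Theorem~\ref{thm:angle}(ii). For the second, give the manifold of Example~\ref{ex:all} an admissible metric with inradius arbitrarily near $\rho_k$. Its cut locus is a simple spine, necessarily of depth at least $k$, and so contains a point of degree at least $k+1$.
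\end{proof}

\subsection{Proof of Theorem~\ref{thm:angle}}

Let $0<d(x)<\pi/4$. Since $K\le1$ and $II\le1$, no segment of $x$ contains a focal point. So each segment determines a local inverse of the normal exponential map, and hence a smooth function $d_i\ge d$ near $x$, with $|\nabla d_i|=1$ and $d_i(x)=d(x)$. Call the $d_i$ the \emph{branches} at $x$.

By compactness and local injectivity of the normal exponential map, there are finitely many branches. Near $x$ one has $d=\min d_i$, and the segments of a nearby point correspond to the branches attaining this minimum. Since $K\ge-1$ and $II\ge-1$, Riccati comparison gives
\begin{equation}\label{eq:hess}
\Hess d_i(X,X)\le|X|^2-\langle X,\nabla d_i\rangle^2 .
\end{equation}

\begin{proof}[Proof of (i)]
For a point $x$ of degree at least $2$, let $\theta(x)$ be the least angle between two of its segments, and put $q(x)=e^{d(x)}\sin(\theta(x)/2)$. Suppose $r_0=d(x_0)<\pi/4$ and $q_0=q(x_0)<1$.

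The set $C$ of points of degree at least $2$ with $d\le r_0$ does not accumulate on $\partial M$. By the description of the branches, $C$ is closed and $q$ is lower semicontinuous on it. Put $L=(1-q_0^2)^{-1/2}$. Then
\[
A=\{x\in C:\ q(x)\le q_0,\ \dist(x_0,x)\le L(r_0-d(x))\}
\]
is compact and contains $x_0$. Choose $x\in A$ minimizing $d$.

Let $d_1,d_2$ be branches at $x$ realizing $\theta(x)$. Write $v_i=\nabla d_i$, and let $\theta$ be the angle between $v_1$ and $v_2$. At $x$ one has $0<\theta<\pi$, since $\sin(\theta/2)\le q_0$. Let $\gamma(t)$ solve
\[
\gamma(0)=x,\qquad\gamma'=-\frac{v_1+v_2}{1+\cos\theta}.
\]
Both $d_1$ and $d_2$ decrease at unit rate along $\gamma$. For any other branch $d_3$, the minimality of $\theta(x)$ gives
\[
(d_3\circ\gamma)'(0)\ge-\frac{2\cos\theta}{1+\cos\theta}>-1 .
\]
So for small $t>0$ the point $\gamma(t)$ has exactly two segments, and $d(\gamma(t))=d(x)-t$.

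Since $\Hess d_i(v_i,\cdot)=0$, inequality (\ref{eq:hess}) yields
\[
(1-\cos\theta)'=\frac{\Hess d_1(v_2,v_2)+\Hess d_2(v_1,v_1)}{1+\cos\theta}
\le\frac{2\sin^2\theta}{1+\cos\theta}=2(1-\cos\theta).
\]
Hence $2q^2=e^{2d}(1-\cos\theta)$ does not increase along $\gamma$. It follows also that $|\gamma'|=1/\cos(\theta/2)\le L$. Thus $\gamma(t)\in A$ for small $t>0$, contrary to the choice of $x$.
\end{proof}

\begin{proof}[Proof of (ii)]
It may be assumed that $r=d(x)<\pi/4$. By (i), the unit vectors $v_0,\dots,v_k$ of $k+1$ segments satisfy $\langle v_i,v_l\rangle\le1-2e^{-2r}$ for $i\ne l$. Therefore
\[
0\le\Big|\sum v_i\Big|^2\le(k+1)\big(1+k(1-2e^{-2r})\big),
\]
which says that $e^{2r}\ge2k/(k+1)$.
\end{proof}

\begin{proof}[Proof of (iii)]
Since $\frac12\log2<\pi/4$, the cut locus $S$ is the set of points of degree at least $2$. At such a point $\langle v_i,v_l\rangle\le 1-2e^{-2d}<0$ for $i\neq l$.

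These vectors are affinely independent. For if $\sum a_iv_i=0$ nontrivially with $\sum a_i=0$, then $\sum_{a_i>0}a_iv_i=\sum_{a_l<0}|a_l|v_l$, and the inner product of the two sides would be negative. So $S$ is simple, with sheets $-d_i$.

On $M$ cut along $S$, the field $\nabla d$ is smooth. It points strictly outward on every face, because $v_i(d_l-d_i)<0$ for $l\ne i$. Each of its trajectories runs from $\partial M$ to $S$, so the exterior is a collar.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:metric}}

This proof uses the notation and results of the two appendices. Let $S$ be a simple spine of depth $k$, with coherent sheets $F_i$ as in Lemma~\ref{lem:sheets}. Fix a small $\epsilon>0$ and a number $c\in(3/5,1/\sqrt2)$, and choose $\delta$ as in Proposition~\ref{prop:model}.

\medskip\noindent\emph{Step 1. A Lorentzian metric.}
Let $t$ be the second coordinate on $M\times\R$, and put $Y_i=t-F_i$. Over a neighborhood of $S$ there is a smooth symmetric bilinear form $G$ on $T^*(M\times\R)$, independent of $t$, which is positive definite on $T^*M$ and satisfies
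\begin{equation}\label{eq:gram}
G(dY_i,dY_i)=0,\qquad G(dY_i,dY_l)=-1\quad(i\ne l)
\end{equation}
over each $x\in S$, for the sheets at $x$.

To see this, note that near a point of depth $j$ the forms $dY_0,\dots,dY_j$ are independent. Complete them to a coframe by $n-j$ forms on $M$. Impose (\ref{eq:gram}), and declare the added forms orthonormal and orthogonal to the $dY_i$. Then $\sum a_idY_i$ has square $\sum a_i^2-(\sum a_i)^2$, so the form is positive on $T^*M$. By coherence, (\ref{eq:gram}) holds for the sheets at all nearby points. Both requirements are convex, so a partition of unity gives $G$.

Over $S$ the form $G$ has a positive subspace of dimension $n$ and a negative vector $dY_0+dY_1$. Hence, over a smaller neighborhood of $S$, it is dual to a Lorentzian metric $\mathfrak g$.

\medskip\noindent\emph{Step 2. A domain in $M$.}
For a large number $\Lambda$, define locally
\[
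u=\max\{3/5,\ m^\delta(\Lambda F_0,\dots,\Lambda F_j)\}.
\]
More precisely, cover $M$ by the interiors of finitely many compact sets, each lying in a neighborhood on which the sheets of one point are defined and coherent, and use this formula on each set.

The definitions agree when $\Lambda$ is large. Indeed, near a point $x$ of an overlap, the sheets that are maximal at $x$ are the same for both sets. The other sheets are below the maximum by a positive constant, and so may be omitted by Proposition~\ref{prop:model}(b). Compactness gives one threshold for $\Lambda$. In the same way, $u=3/5$ outside any given neighborhood of $S$ when $\Lambda$ is large.

Put $M_\Lambda=\{u\ge c\}$. By Proposition~\ref{prop:model}(a), $u>c$ on $S$.

\medskip\noindent\emph{Step 3. $M_\Lambda$ is diffeomorphic to $M$.}
Let $Z$ be an outward field on the cut manifold, as in \S\ref{ss:ext}. Near a point of $S$, on the sector where $F_i$ is maximal, $Z(F_l-F_i)>0$ for all $l\ne i$. On the part of this sector in $M_\Lambda$ one has $u=\varphi^\delta(\Lambda F)-\Lambda F_i$. Writing $w=\nabla\varphi^\delta(\Lambda F)$,
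\[
Zu=\Lambda\sum_{l\ne i}w_l\,Z(F_l-F_i)>0,
\]
since $w$ lies in the simplex and is not a vertex.

So for large $\Lambda$ each arc of the collar defined by $Z$ crosses $\{u=c\}$ exactly once, and transversally. Therefore $M_\Lambda$ is a smooth compact domain, and the closure of its complement is an exterior of $S$. This is a collar, so $M_\Lambda$ is diffeomorphic to $M$.

\medskip\noindent\emph{Step 4. The metric.}
Embed $M_\Lambda$ in $M\times\R$ as the smooth graph
\[
t=\Lambda^{-1}\varphi^\delta(\Lambda F)=\max_iF_i+\Lambda^{-1}u,
\]
and let $g_\Lambda$ be the form induced by $\Lambda^2\mathfrak g$. Put $y_i=\Lambda Y_i$. The graph has equation $\varphi^\delta(-y)=0$, and on it $u=\min y_i$.

\emph{Claim.} For large $\Lambda$, $g_\Lambda$ is Riemannian and satisfies
\begin{equation}\label{eq:bounds}
-(1+2\epsilon)^2\le K\le\epsilon,\qquad-(1+2\epsilon)\le II\le\epsilon,\qquad|\nabla y_i|\ge(1-2\epsilon)y_i,
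\end{equation}
the last inequality holding wherever $y_i=u$.

Suppose the claim fails at points $x_\Lambda\in M_\Lambda$, along a sequence $\Lambda\to\infty$. Pass to a subsequence such that $x_\Lambda\to x\in S$ and such that, for each sheet $F_i$ at $x$, the numbers $\Lambda(\max F-F_i)(x_\Lambda)$ converge in $[0,\infty]$. Let $J$ be the set of indices with finite limit. By Proposition~\ref{prop:model}(b), the other sheets may be omitted near $x_\Lambda$. In particular $|J|\ge2$, since $u(x_\Lambda)>3/5$.

The points $p_\Lambda$ of the graph over $x_\Lambda$ tend to $p=(x,\max F(x))$. Complete $(Y_i)_{i\in J}$ to coordinates $(Y,z)$ near $p$, such that at $p$ the forms $dz_a$ are orthonormal and orthogonal to the $dY_i$. In the coordinates
\[
y=\Lambda Y,\qquad\zeta=\Lambda(z-z(p_\Lambda)),
\]
the metrics $\Lambda^2\mathfrak g$ converge smoothly on bounded sets to $|dy|_J^2+|d\zeta|^2$, by (\ref{eq:gram}).

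The coordinates of $p_\Lambda$ are bounded, and may be assumed to converge. Near $p_\Lambda$ the graph over $M_\Lambda$ coincides with the fixed set
\[
\big\{y\in H(\varphi_J^\delta):\ \min y_i\ge c\big\}\times\R^{\,n+1-|J|}.
\]
By Lemma~\ref{lem:formulas} and Proposition~\ref{prop:model}(a),(c), in the limit metric this set is spacelike and satisfies
\[
-(1+\epsilon)^2\le K\le0,\qquad-(1+\epsilon)\le II\le0,\qquad|\nabla y_i|\ge(1-\epsilon)y_i
\]
for each least coordinate $y_i$. These bounds are strictly stronger than (\ref{eq:bounds}). So the claim holds at $x_\Lambda$ for large $\Lambda$, a contradiction.

\medskip\noindent\emph{Step 5. The inradius.}
Given $x\in M_\Lambda$, let $x'$ minimize
\[
\log u+(1-3\epsilon)\dist(x,\cdot)
\]
on $M_\Lambda$. At $x'$, the function $\log u$ is touched from above by a smooth function $\log y_i$, whose gradient has length at least $1-2\epsilon$. So $x'$ is not an interior point, and $u(x')=c$. Comparing the values at $x'$ and at $x$, and using Proposition~\ref{prop:model}(a),
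\[
\dist(x,\partial M_\Lambda)\le\frac1{1-3\epsilon}\log\frac{u(x)}c\le\frac1{1-3\epsilon}\log\frac{\sqrt{k/(k+1)}+\epsilon}{c}.
\]

The metric $(1+2\epsilon)^2g_\Lambda$ has $-1\le K\le\epsilon$ and $-1\le II\le\epsilon$. As $\epsilon\to0$ and $c\to1/\sqrt2$, the resulting bound on its inradius tends to $\rho_k$. \qed

\subsection{Proof of Theorem~\ref{thm:top}}

\begin{proof}[Proof of (i)]
Call the components of the cut manifold \emph{regions}. Two local changes of a simple set will be used.

\emph{Bubbles.} Near a point of depth $1$, take coordinates $(z,x)\in\R\times\R^{n-1}$ in which the sheets may be taken to be $z$ and $-z$. Add the sheets
\[
a=1-|x-e|^2,\qquad b=1-|x+e|^2,\qquad\text{where }|e|=\tfrac12 .
\]
The change has compact support. The new set is simple, because $d(a-b)\ne0$ and the spheres $a=0$ and $b=0$ are transverse. The two new regions are convex, so they round to balls. The old sectors become $\{\pm z\ge\max(0,a,b)\}$. The field $\mp\partial_z$ is outward on all their faces, so their roundings are unchanged. Since $n\ge3$, the set $\{z=a=b=0\}$ is nonempty, and it consists of points of depth $3$.

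\emph{Tunnels.} Near a point $o$ of depth $3$, number the sectors $0,1,2,3$ in any order. After subtracting $(f_0+f_1)/2$, the sheets are $z,-z,a,b$, where $(z,a,b,x)$ are coordinates centered at $o$.

In the hyperplane $z=0$, take a short straight arc from $(a,b,x)=(0,-\eta,0)$ to $(-\eta,0,0)$. Let $U$ be a thin neighborhood of it, disjoint from $\{a\ge0,\ b\ge0\}$. Choose a smooth function $h_0$ on $U$ that equals $a$ near $\{a\ge0\}$, equals $b$ near $\{b\ge0\}$, and is negative elsewhere. Over $U$ the simple set is defined by the three sheets $z,-z,h_0$.

Change $h_0$ on a compact subset of $U$ to a small function $h$, with $0$ as a regular value, such that $\{h\ge0\}$ is $\{h_0\ge0\}$ with a $1$-handle attached along the arc. The sheets $z,-z,h$ define a new simple set, whose new points have depth at most $2$. Sectors $0$ and $1$ become $\{\pm z\ge\max(0,h)\}$, and as before their roundings are unchanged. The set $\{|z|\le h_0\}$ becomes $\{|z|\le h\}$, so sectors $2$ and $3$ are joined by a $1$-handle. Nothing is changed in a smaller neighborhood of $o$.

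Now suppose some region is a ball. Since $M$ is connected, there is a point of depth $1$ lying between a ball region and a component $P$ of the collar. Insert bubbles there. This produces a point $o$ of depth $3$ whose sectors belong to $P$ and to three distinct balls. Make three tunnels near $o$, at successively smaller scales, joining these balls to $P$.

A boundary connected sum with a ball does not change $P$. So the number of ball regions has dropped by one, and the depth is at most $\max\{k,3\}$. Induction completes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
A surface other than the disc is a regular neighborhood of a circle or of a trivalent graph. So let $n\ge3$.

Fix a metric, a small $r>0$, and a finite $r$-dense subset $\{p_i\}_{i\geq1}$ of $\{d\ge5r\}$. Consider the functions
\[
d_0=d-4r,\qquad d_i=\dist(p_i,\cdot)+\omega_i,
\]
where the constants $\omega_i$ are very small. Let $S$ be the set where their minimum is attained at least twice.

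The minimum is less than $2r$ everywhere. It is attained only by $d_0$ near $\partial M$, and only by $d_i$ near $p_i$. So at a point of $S$ the functions attaining it are smooth. By Sard's theorem, $S$ is simple for almost every choice of the $\omega_i$.

Each $d_l-d_i$ is nonincreasing along the gradient lines of $d_i$. It is strictly decreasing where $d_l$ and $d_i$ both attain the minimum, since their gradients are distinct unit vectors there. So the region of $p_i$ is star-shaped, with outward radial field, and rounds to a ball. Likewise the region of $d_0$ rounds to a collar. Now apply (i).
\end{proof}

For the remaining parts, let $S$ be a simple spine of depth $l$. Let $S_j$ be the submanifold of points of depth $j$, and $U_j$ an open tubular neighborhood of it. The preimage $\widetilde S_j$ of $S_j$ in the cut manifold is a $(j+1)$-sheeted covering of $S_j$. The cut manifold is homeomorphic to $\partial M\times[0,1]$. Hence $M\setminus S$ deformation retracts to $\partial M$, and the map $\widetilde S_j\to M$ is homotopic into $\partial M$.

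\begin{proof}[Proof of (iii)]
Let $\alpha_0,\dots,\alpha_l\in H^*(M,\partial M;\Q)$. The class $\alpha_0$ comes from $H^*(M,M\setminus S;\Q)$. For $j\ge1$, the image of $\alpha_j$ in $H^*(M;\Q)$ vanishes on $\widetilde S_j$, and so on $S_j$ by transfer. It therefore comes from $H^*(M,U_j;\Q)$. The open sets $M\setminus S,U_1,\dots,U_l$ cover $M$, so $\alpha_0\cdots\alpha_l=0$. Thus $k\le l$.
\end{proof}

\begin{proof}[Proof of (iv)]
Suppose $l\le2$. Then $B=\widetilde S_1\cup\widetilde S_2$ is homeomorphic to $\partial M$, and $\widetilde S_2$ is a closed locally flat hypersurface in $B$. Since $H_1(B;\Z_2)=0$, each component of $\widetilde S_2$ is two-sided and separates $B$. So $\widetilde S_1$ has one more component than $\widetilde S_2$.

A loop in $S_2$ cannot act on the three sectors by a transposition. Such a loop would exchange the two faces of the remaining sector, making $\widetilde S_2$ one-sided. So the monodromy is trivial on $t$ components of $S_2$, say, and cyclic of order $3$ on the other $t'$. Let $S_1$ have $a$ two-sided and $a'$ one-sided components. Then
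\begin{equation}\label{eq:count}
2a+a'=3t+t'+1 .
\end{equation}

Assign weights in $\Z_2$ to the components of $S_1$, subject to the $t+t'$ conditions that the three weights around each component of $S_2$ sum to zero. Counting weighted crossings defines a homomorphism $\pi_1M\to\Z_2$. It is nonzero if some weight is nonzero: as $M\setminus S$ is connected, there is a loop crossing $S$ only once, at any prescribed point of $S_1$. Since $H_1(M;\Z)=0$, it follows that $a+a'\le t+t'$.

Repeat this with weights in $\Z_3$ on the two-sided components, using coorientations and signed crossings, and with weight zero on the one-sided components. Around a component of $S_2$ with cyclic monodromy the three signed weights are equal, so the condition there is automatic. Hence $a\le t$.

Adding the two inequalities contradicts (\ref{eq:count}).
\end{proof}

\begin{proof}[Proof of (v)]
Here $N\setminus S$ is an open ball. Each component of $S_j$ has a finite cover that is null-homotopic in $N$, so its fundamental group has finite image in $\pi_1N$. This image is trivial, since $\pi_1N$ is torsion free. As $N$ is aspherical, $U_j\to N$ is null-homotopic.

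So $N$ is covered by $l+1$ open sets, each contractible in $N$. A closed aspherical $n$-manifold requires at least $n+1$ such sets \cite{EG}. Thus $l=n$.
\end{proof}

\appendix

\section{Simple Sets}

\subsection{The Exterior}\label{ss:ext}

Near a point of depth $j$, the differences $f_i-f_0$ are part of a coordinate system. In a small coordinate ball, the closures of the components of the complement of $S$ are the $j+1$ \emph{sectors} $\{f_i=\max f\}$. The $i$-th sector has the $j$ faces on which $f_l=f_i$, $l\ne i$. Taking the sectors as disjoint charts defines the \emph{cut manifold}, a compact manifold with corners.

An \emph{outward field} on the cut manifold is a smooth vector field $Z$ pointing strictly outward on all these faces. Such fields exist and form a convex set. The backward flow of $Z$ gives a topological collar of the part of the boundary lying over $S$.

The \emph{exterior} is obtained by truncating along a smooth hypersurface in this collar that meets each flow line once, transversally. This is the usual rounding of corners \cite{DH}. Up to diffeomorphism fixing $\partial M$, it does not depend on the choices.

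\subsection{Coherent Sheets}

It is convenient to say that a point outside $S$ has depth $0$, with one sector and one sheet.

\begin{lemma}\label{lem:sheets}
Germs of sheets $F_0,\dots,F_j$ can be chosen at all points $x\in M$ coherently, in the following sense: the sheets at any point $x'$ near $x$ are the germs of those sheets of $x$ which are maximal at $x'$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many coordinate neighborhoods as above, with sheets $f_i^\alpha$, and take a subordinate partition of unity $\chi_\alpha$. If $x\in\operatorname{supp}\chi_\alpha$, the sectors at $x$ correspond to the sheets $f^\alpha_i$ that are maximal at $x$. Index these sheets by the sectors at $x$, and define near $x$
\[
F_i=\sum_{\alpha:\ x\in\operatorname{supp}\chi_\alpha}\chi_\alpha f_i^\alpha .
\]
On sector $i$ one has $F_i\ge F_l$, with equality exactly on the face shared with sector $l$. So the $F_i$ define $S$ near $x$. Coherence is immediate from the formula.

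It remains to check independence. For two indices $\alpha,\beta$, the functions $f_i^\alpha-f_l^\alpha$ and $f_i^\beta-f_l^\beta$ define the same face, with the same sign. So at $x$
\[
d(f_i^\alpha-f_l^\alpha)=c_{il}\,d(f_i^\beta-f_l^\beta),\qquad c_{il}>0 .
\]
Summing around a triple $i,l,p$, and using the independence of the differentials for $\beta$, gives $c_{il}=c_{lp}=c_{pi}$. Hence all the $c_{il}$ are equal.

Since the differences $f_i^\alpha-f_l^\alpha$ vanish at $x$, the differentials $d(F_i-F_0)$ at $x$ are a common positive multiple of the $d(f_i^\beta-f_0^\beta)$. They are therefore independent.
\end{proof}

\section{The Model Hypersurface}\label{s:model}

\subsection{Graphs in Minkowski Space}

Let $I$ be a set with $j+1\ge2$ elements. Write $\one=(1,\dots,1)\in\R^I$, and denote the standard inner product by a dot. Give $\R^I$, with coordinates $y_i$, the Lorentzian metric
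\[
|\eta|_I^2=\sum\eta_i^2-\frac1j\Big(\sum\eta_i\Big)^2 .
\]
In the dual metric, $\langle dy_i,dy_i\rangle=0$ and $\langle dy_i,dy_l\rangle=-1$ for $i\ne l$. For $w\in\R^I$ with $\sum w_i=1$ and $w\cdot w\le1$, put
\[
\sigma(w)=\sqrt{1-w\cdot w},\qquad Q_w(\xi)=\big|\xi-(w\cdot\xi)\one\big|_I^2 .
\]

Let $\psi$ be a smooth function on $\R^I$ with $\psi(f+t\one)=\psi(f)+t$. It defines the hypersurface
\[
H(\psi)=\{y:\psi(-y)=0\}=\{\psi(f)\one-f:\ f\in\R^I\}.
\]

\begin{lemma}\label{lem:formulas}
Suppose that $w=\nabla\psi(-y)$ satisfies $w\cdot w<1$ at a point $y\in H(\psi)$, and write $\sigma=\sigma(w)$. Then $H(\psi)$ is spacelike at $y$, with tangent space $\{\eta:w\cdot\eta=0\}$ and second fundamental form $b=D^2\psi/\sigma$. In the induced metric, for orthonormal $X,X'$,
\begin{gather*}
K(X,X')=-b(X,X)\,b(X',X')+b(X,X')^2,\\
|\nabla y_i|=\frac{1-w_i}{\sigma},\qquad\Hess y_i=|\nabla y_i|\,b .
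\end{gather*}
In particular, the boundary of $\{y_i\ge c\}\subset H(\psi)$ has $II=-b$.
\end{lemma}

\begin{proof}
The conormal $\sum w_ldy_l$ has square $-\sigma^2$, and its product with the null covector $dy_i$ is $w_i-1$. This gives the first assertion and the value of $|\nabla y_i|$. The formula for $K$ is the Gauss equation for a spacelike hypersurface.

A geodesic of $H(\psi)$ with velocity $X$ has normal acceleration, so $y_i''=\tau(1-w_i)$ for some $\tau$ independent of $i$. Differentiating $\psi(-y)=0$ twice gives $D^2\psi(X,X)=w\cdot y''=\tau\sigma^2$. This is the formula for $\Hess y_i$.
\end{proof}

The same computation shows that $Q_w$ is positive definite on $\R^I/\R\one$ whenever $\sigma(w)>0$.

The basic example is the following. Write $f=\bar f\one+f^\perp$ with $f^\perp\cdot\one=0$, and put
\[
\psi_0(f)=\max_{\sum w_i=1,\ w\cdot w\le1}\big(w\cdot f+\sigma(w)\big)=\bar f+\sqrt{\tfrac{j}{j+1}}\,\sqrt{1+f^\perp\cdot f^\perp}.
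\]
The maximizer is $\nabla\psi_0(f)$. For $f=w/\sigma(w)$ the maximizer is $w$. The hypersurface $H(\psi_0)$ is a component of the hyperboloid $|y|_I^2=-1$, on which $b$ is the induced metric. Hence
\begin{equation}\label{eq:hyp}
D^2\psi_0=\sigma(w)\,Q_w,\qquad w=\nabla\psi_0 .
\end{equation}
In particular $D^2\psi_0$ is bounded.

\subsection{Construction}

Let $\Delta_I=\{w:\ w_i\ge0,\ \sum w_i=1\}$, and define
\[
\varphi_I(f)=\max_{w\in\Delta_I}\big(w\cdot f+\sigma(w)\big),\qquad m_I(f)=\varphi_I(f)-\max_if_i .
\]
These formulas also make sense when $|I|=1$, and then $m_I=0$. The subscript is omitted when it is understood. The function $\varphi$ is convex, is symmetric in the $f_i$, and satisfies $\varphi(f+t\one)=\varphi(f)+t$.

\begin{lemma}\label{lem:phi}
Let $|I|=j+1\ge2$. The maximizer $w$ is unique, equals $\nabla\varphi(f)$, and has $\sigma=\sigma(w)>0$. With $y_i=\varphi(f)-f_i$, the following hold.
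\begin{itemize}
\item[(i)] $w_i=\max\{0,\,1-\sigma y_i\}$. In particular $(1-w_i)/\sigma=y_i$ for each least $y_i$.
\item[(ii)] $0<m(f)\le\sigma\le\sqrt{j/(j+1)}$.
\item[(iii)] If $\max f_i$ is attained at least twice, then $m(f)\ge1/\sqrt2$.
\item[(iv)] $\nabla\varphi$ is Lipschitz, and $0\le D^2\varphi\le\sigma Q_w$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\sigma$ is strictly concave, which gives uniqueness and $\nabla\varphi=w$. It has infinite inward slope at the vertices of $\Delta_I$. So $w$ is not a vertex, and $m(f)>0$.

The condition for a maximum is that there be a number $\lambda$ with
\begin{equation}\label{eq:kkt}
f_i-w_i/\sigma\le\lambda,\qquad\text{with equality if }w_i>0 .
\end{equation}
Multiplying by $w_i$ and summing gives $\varphi=\lambda+1/\sigma$. So $y_i\ge(1-w_i)/\sigma$, with equality if $w_i>0$. This is (i).

Part (ii) follows from $\sum w_iy_i=\sigma$ and $w\cdot w\ge1/(j+1)$. For (iii), test the maximum with weights $\frac12,\frac12$ on two maximal coordinates.

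For (iv), put $f^*=w/\sigma$. By (\ref{eq:kkt}), $w'\cdot(f-f^*)\le\lambda$ for all $w'\in\Delta_I$, with equality at $w'=w$. Hence
\[
\varphi(f+\xi)\le\psi_0(f^*+\xi)+\lambda
\]
for all $\xi$, with equality at $\xi=0$. So the convex function $\varphi$ is touched from above at every point by a translate of $\psi_0$. Since $D^2\psi_0$ is bounded, $\nabla\varphi$ is Lipschitz. The upper bound for $D^2\varphi$ now follows from (\ref{eq:hyp}).
\end{proof}

\subsection{Smoothing}

Fix an even smooth probability density on $\R$ supported in $[-\delta,\delta]$, where $\delta<1/10$. Let $\varphi_I^\delta$ be the convolution of $\varphi_I$ with this density in each variable, and put
\[
m_I^\delta(f)=\varphi_I^\delta(f)-\max_if_i .
\]
Then $\varphi^\delta$ is smooth, convex and symmetric, satisfies $\varphi^\delta(f+t\one)=\varphi^\delta(f)+t$, and has gradient in $\Delta_I$. Moreover $|\varphi^\delta-\varphi|\le\delta$.

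\begin{proposition}\label{prop:model}
Fix $k\geq1$, $\epsilon>0$ and $c\in(3/5,1/\sqrt2)$. If $\delta$ is sufficiently small, the following hold whenever $2\le|I|\le k+1$.
\begin{itemize}
\item[(a)] $m_I^\delta\le\sqrt{k/(k+1)}+\epsilon$. If $\max f_i$ is attained at least twice, then $m^\delta_I(f)>c$.
\item[(b)] If $J\subset I$ and $f_i\le\max f-5$ for all $i\notin J$, then
\[
\max\{3/5,\ m_I^\delta(f)\}=\max\{3/5,\ m_J^\delta(f|_J)\}.
\]
\item[(c)] On the part of $H(\varphi_I^\delta)$ where $\min y_i\ge3/5$, one has $\sigma(\nabla\varphi^\delta)\ge3/10$ and $0\le b\le1+\epsilon$. There, $|\nabla y_i|\ge(1-\epsilon)y_i$ for each least coordinate $y_i$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:phi}(ii) and (iii).

For the other parts, let $E$ be the cube $\{f':|f_i'-f_i|\le\delta\text{ for all }i\}$. If $m_I(f)\ge1/2$, then Lemma~\ref{lem:phi}(ii) gives
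\begin{equation}\label{eq:cube}
\sigma(\nabla\varphi_I)\ge m_I\ge\tfrac12-2\delta\ge\tfrac3{10}\qquad\text{on }E.
\end{equation}

(b) It may be assumed that one of $m_I^\delta(f)$ and $m_J^\delta(f|_J)$ exceeds $3/5$. Since $m_I(f)\ge m_J(f|_J)$, in either case $m_I(f)\ge1/2$. For $i\notin J$ one has $y_i\ge5-2\delta>4$ on $E$. So $w_i=0$ on $E$, by (\ref{eq:cube}) and Lemma~\ref{lem:phi}(i). Hence $\varphi_I(f')=\varphi_J(f'|_J)$ on $E$, and the two convolutions agree at $f$.

(c) At the point $y=\varphi^\delta(f)\one-f$ one has $\min y_i=m^\delta(f)$, so (\ref{eq:cube}) applies. Thus on $E$ the gradient $w=\nabla\varphi$ lies in the compact convex set $\{w\in\Delta_I:\sigma(w)\ge3/10\}$. So does its average $w^\delta=\nabla\varphi^\delta(f)$. By Lemma~\ref{lem:phi}(iv), $w-w^\delta=O(\delta)$ on $E$, uniformly in $f$.

On this compact set the forms $\sigma(w)Q_w$ vary continuously and are positive definite on $\R^I/\R\one$. Averaging Lemma~\ref{lem:phi}(iv) therefore gives, for small $\delta$,
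\[
0\le D^2\varphi^\delta(f)\le(1+\epsilon)\,\sigma(w^\delta)\,Q_{w^\delta}.
\]
By Lemma~\ref{lem:formulas}, this says that $0\le b\le1+\epsilon$.

Finally, let $y_i$ be a least coordinate. By Lemmas~\ref{lem:formulas} and~\ref{lem:phi}(i),
\[
|\nabla y_i|=\frac{1-w_i^\delta}{\sigma(w^\delta)}=m(f)+O(\delta)=y_i+O(\delta).
\]
Since $y_i\ge3/5$, this is at least $(1-\epsilon)y_i$ for small $\delta$.
\end{proof}

\end{document}
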